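\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\af}{\mathfrak a}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Relativistic liquid bodies under a $C^1$ bound]{A priori estimates for relativistic liquid bodies under a $C^1$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a relativistic liquid body satisfies a priori estimates without loss of derivatives on every time interval on which its velocity and pressure are bounded in $C^1$ and the Taylor sign condition holds uniformly. The estimates are linear in the highest norm of the data. No bound is assumed on the geometry of the moving surface or on any derivative of the Taylor coefficient, and the liquid may have arbitrary vorticity and any positive sound speed up to that of light. In particular, the classical $C^1$ breakdown criterion for symmetric hyperbolic systems extends to this free boundary problem.
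\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relativistic Euler equations}
Let $g$ be a Lorentzian metric on $\R^{1+n}$, $n\geq2$, with coordinates $(x^\mu)=(t,x^i)$ and connection $\nabla^g$. A perfect fluid with unit velocity $u$, pressure $p$ and energy density $\rho=\rho(p)$ moves according to
\begin{equation}\label{euler}
\nabla^g_\mu\bigl((\rho+p)u^\mu u^\nu+pg^{\mu\nu}\bigr)=0.
\end{equation}
It forms a \emph{liquid body} if $\rho(0)>0$ and it fills a spatially bounded region on whose timelike boundary $p$ vanishes and $u$ is tangent. With $\mathbf n$ the outward unit normal, $\af=-\nabla^g_{\mathbf n}p$ is the \emph{Taylor coefficient}.

Oliynyk \cite{O1} proved a priori estimates without derivative loss for such bodies when $\af>0$. They hold on a short time interval determined by a high order norm of the data. Our aim is to obtain estimates on \emph{any} interval $[0,T]$ on which
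\begin{equation}\label{control}
\|(u,p)\|_{C^1}\leq K\quad\text{and}\quad\af\geq1/K.
\end{equation}
The main result is Theorem \ref{main}. For $n=3$, it states that the Lagrangian map $x$ and the enthalpy current $V$, which is equivalent to $(u,p)$, satisfy
\[
\sup_{0\leq t\leq T}\|(x,V)(t)\|_{H^s}\leq C\bigl(s,K,T,\|V(0)\|_{H^8}\bigr)\bigl(1+\|V(0)\|_{H^s}\bigr),\qquad s=3,4,\dots.
\]
Thus neither the fluid nor its surface can lose smoothness while \eqref{control} holds.

The main obstacle is that the energy identity for the linearized problem contains the material derivative of $\af$, which is a second derivative of $p$. Sound waves can make $\af$ oscillate rapidly without violating \eqref{control}. A surface wave of wave number $\kappa$ is modelled by $\ddot\eta+\af(t)\kappa\eta=0$, and this equation has no energy estimate uniform in $\kappa$ if $\af$ is only bounded above and below \cite{CDS}. A second obstacle is that \eqref{control} gives no direct bound on the curvature of the surface.

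We therefore estimate material derivatives first, using paraproducts in the Lagrangian time variable alone. This gives a scalar wave equation whose solution splits into an acoustic part, which vanishes on the boundary, and an almost harmonic surface part. For the surface part, we use a multiplier that formally commutes to all orders with $\dt\af^{-1}\dt$. It is an operator version of the adiabatic invariant of an oscillator, and it removes the frequencies of $\af$ that lie below the frequency of the wave. What remains is a cubic boundary term with comparable frequencies. This is controlled by the Lipschitz bound, through the elementary inequality
\begin{equation}\label{L3}
\int_{\partial\Omega}|f|^3\lesssim\int_\Omega|f|^2\bigl(|\nabla f|+|f|\bigr).
\end{equation}

\subsection{Comparison with existing results}
Without a boundary, the persistence of regularity under a $C^1$ bound is classical; see Majda \cite{Ma}. For relativistic liquid bodies, local existence was proved, under various hypotheses, in \cite{Tr,O2,MSW,GL}. After \cite{O1}, Ginsberg \cite{G} obtained a priori estimates for small velocities, assuming bounds on the second fundamental form and on second derivatives of the enthalpy at the boundary. The order $r$ estimates of Ginsberg and Lindblad \cite{GL}, for sound speeds close to that of light, are conditional on pointwise bounds for about $r/2$ derivatives. Second derivatives also enter the Newtonian estimates of Lindblad and Luo \cite{LL}, and the spaces in the recent low regularity theory of Luo and Zhang \cite{LZ} are chosen so that the material derivative of $\af$ is bounded.

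Continuation criteria at the Lipschitz level are known for relativistic gases in a physical vacuum \cite{DIT} and, with H\"older bounds on the surface, for incompressible liquids \cite{IPTT}, where the pressure is determined by an elliptic equation. We know of no earlier such criterion for a compressible liquid without surface tension, relativistic or not.

Several ingredients are borrowed. Commuting with material derivatives and trading each for half a spatial derivative is the strategy of \cite{O1} and \cite{MSW}. The good unknown is due to Alinhac \cite{Al}. Section \ref{tang} is a version of the tangential estimate of \cite{GL}, whose boundary energy goes back to \cite{CL}. The formal fractional powers in Section \ref{mult} are those of Gel'fand and Dikii \cite{GD}.

\subsection{Future directions}
We have not tried to minimize the regularity of the data. We also do not know whether the uniform bound on the first derivatives in \eqref{control} can be replaced by its time integral.

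\subsection{Overview of this paper}
Section \ref{lag} contains the assumptions and the Lagrangian formulation, and Section \ref{tang} an estimate that is conditional on a $C^2$ bound. The wave equation is derived in Section \ref{wave} and the multiplier is constructed in Section \ref{mult}. They are used in Section \ref{mat} to bound all material derivatives under \eqref{control}. The main theorem is stated and proved in Section \ref{ap}. Calculus inequalities and elliptic estimates are collected in Appendices \ref{calc} and \ref{ell}.

\section{The Lagrangian formulation of the Euler equations}\label{lag}

\subsection{Solution assumptions}
We assume the following.
\begin{enumerate}
\item[(H.1)] The metric $g$ is smooth and $g^{00}<0$. The set $\Omega\subset\R^n$ is open and bounded, with smooth boundary $\Gamma$ and outward unit normal $\nu$.
\item[(H.2)] The equation of state satisfies $\rho\in C^\infty([0,p_*])$, $\rho(0)>0$ and $\rho'\geq1$.
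\item[(H.3)] The pair $(u,p)$ is a smooth solution of \eqref{euler}, with $u^0>0$ and $0\leq p\leq p_*$, on the image of a smooth embedding $X(t,y)=(t,x(t,y))$ of $[0,T]\times\overline\Omega$, where $x(0,y)=y$ and $\dt x^i=v^i:=u^i/u^0$.
\item[(H.4)] On the image of $[0,T]\times\Gamma$, $p=0$ and $-\nabla^g_{\mathbf n}p\geq1/K$.
\item[(H.5)] In the fluid, $|x|+|u^\mu|+|D_\nu u^\mu|+|D_\nu p|\leq K$, where $D_\nu=\partial/\partial x^\nu$.
\end{enumerate}
Constants may depend on $n,g,\rho,\Omega$, on the order of differentiation, and on upper bounds for $K$ and $T$.

All fields are regarded as functions of $(y^\alpha)=(t,y^a)$. We write $\nabla=(\partial_a)$ for the gradient in $y$, $\dot f=\dt f$ for the derivative at fixed $y$, and $\partial=(\dt,\nabla)$. With $F=\nabla x$, we have $D_i=(F^{-1})^a_i\partial_a$ and $D_0=\dt-v^iD_i$. Since $\dot F=(Dv)F$, the matrices $F$, $F^{-1}$ and $\dot F$ are bounded, and $x,u,p$ are uniformly Lipschitz in $(t,y)$. The cofactor matrix $\cof F=(\det F)F^{-1}$ satisfies the Piola identity $\partial_a(\cof F)^a_i=0$.

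\subsection{The enthalpy current}
Set
\[
\zeta=\exp\int_0^p\frac{dq}{\rho(q)+q},\qquad V_\mu=\zeta u_\mu,\qquad J^\mu=\sqrt{|g|}\,\frac{\rho+p}{\zeta}u^\mu .
\]
Then \eqref{euler} takes the well known form
\begin{equation}\label{Veq}
\dot X^\mu(D_\mu V_\nu-D_\nu V_\mu)=0,\qquad D_\mu J^\mu=0.
\end{equation}
The quantities $v,\zeta,J$ are smooth functions of $(X,V)$, and $V$ is a smooth function of $(X,v,\zeta)$. Direct differentiation gives
\begin{gather}
A^{\mu\nu}:=\frac{\partial J^\mu}{\partial V_\nu}=\sqrt{|g|}\,\frac{\rho+p}{\zeta^2}\bigl(g^{\mu\nu}-(\rho'-1)u^\mu u^\nu\bigr),\notag\\
J^0\frac{\partial v^i}{\partial V_\nu}=A^{i\nu}-v^iA^{0\nu},\qquad\frac{\partial\zeta}{\partial V_\nu}=-u^\nu.\label{dv}
\end{gather}
We have $A^{00}\leq-c<0$. The matrix $\gamma^{il}=A(dx^i-v^idt,dx^l-v^ldt)$ is uniformly positive definite, because these covectors annihilate $u$. Let $\gamma_{il}$ be its inverse, and define the divergence--curl operator
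\[
\Dc W=\bigl(D_iW^i,\ \gamma_{lr}D_iW^r-\gamma_{ir}D_lW^r\bigr).
\]

\subsection{Vorticity and mass}
Let $\ell(X,v)=-(-g(\dot X,\dot X))^{1/2}=-1/u^0$ and $\varphi=\int_0^t\zeta\ell\,dt$. By \eqref{Veq}, the form $V_\mu dX^\mu-d\varphi$ and its exterior derivative are both annihilated by $\dt$, so the form is independent of $t$. This is Weber's formula. Together with the conservation of mass, it reads
\begin{equation}\label{weber}
V_\mu dX^\mu=d\varphi+V_a(0,y)dy^a,\qquad J^0\det F=J^0(0,y).
\end{equation}
Let $\omega=d(V_a(0,y)dy^a)$ be the initial vorticity, which is bounded. Fix a finite family $\mathcal Z$ of smooth vector fields on $\overline\Omega$ that are tangent to $\Gamma$, span $T\Gamma$ on $\Gamma$, and span $\R^n$ in $\Omega$. Writing $\Phi$ for various smooth matrix functions of $(y,X,V,F)$, we have
\begin{align}
\Dc v&=\Phi\cdot(1,\dot V,\omega),&\nabla v&=\Phi\cdot(1,(Zv)_{Z\in\mathcal Z},\dot V,\omega),\label{divcurl}\\
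\nabla V&=\Phi\cdot(1,\nabla v,\dot V),&\dot V&=\Phi\cdot(1,\nabla V).\label{gradV}
\end{align}
Indeed, \eqref{Veq} gives $\dot X^\mu D_iV_\mu=\dot V_i$, and then \eqref{dv} gives $J^0D_iv^l=\gamma^{lr}D_iV_r+\Phi\cdot(1,\dot V)$. These relations, \eqref{weber} and $D_iv^i=-\dt\log J^0$ imply the identities on the left. The second identity in \eqref{divcurl} follows because the symbol of $\Dc$ is injective. The second in \eqref{gradV} follows from \eqref{Veq} because $A^{00}\neq0$.

\subsection{Boundary conditions}
On $\Gamma$, write $(\cof F)^a_i\nu_a=\beta N_i$ with $|N|=1$. Then $N$ is the outward Euclidean normal of the body, $\beta\sim1$, both are Lipschitz in time, and
\begin{equation}\label{Ndot}
\dot N_i=-N_lD_iv^l+O(1)N_i.
\end{equation}
Throughout the fluid, define
\[
G=\ell_x-\dt\ell_v,\qquad\text{so that}\qquad G_i=-(\nabla^g_uu)_i/u^0.
\]
Here $\ell_{v^i}=u_i$ and $\ell_{x^i}$ are Lipschitz in $(t,y)$, while $G$ is merely bounded. By \eqref{euler} and (H.4),
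\begin{equation}\label{bc}
\zeta=1,\quad V_i=\ell_{v^i},\quad G_i=D_i\zeta/u^0=-|G|N_i,\quad c\leq|G|\leq C\qquad\text{on }\Gamma.
\end{equation}
From now on, $\af$ denotes a fixed smooth function on $\R^n$, bounded above and below by positive constants, with $\af(G)=|G|$ for $c\leq|G|\leq C$. We put $\hat N(G)=-G/\af(G)$, which equals $N$ on $\Gamma$.

\begin{lem}\label{holder}
If $T\geq T_0>0$, then $|N(t,y)-N(t,y')|\leq C(T_0)|y-y'|^{1/2}$.
\end{lem}
\begin{proof}
Integrate $G$ over a time interval of small length $\delta$ that contains $t$. By the definition of $G$, the result is uniformly Lipschitz in $y$. By \eqref{bc}, it equals $-(\int|G|)(N(t,y)+O(\delta))$, where $\int|G|\sim\delta$. Hence $|N(t,y)-N(t,y')|\lesssim\delta+|y-y'|/\delta$, and we optimize in $\delta$.
\end{proof}

By mollification, for each $\ep>0$ there is then a bounded field $N_\ep(t,\cdot)$ on $\overline\Omega$ with $|\nabla N_\ep|\leq C_\ep$ in $\Omega$ and $|N_\ep-N|\leq\ep$ on $\Gamma$.

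\section{Tangential energy estimates}\label{tang}

Let $Y=(x,V)$, $\Nc_s(t)=1+\|Y(t)\|_{H^s(\Omega)}$ and $s_*=\lfloor n/2\rfloor+3$. Unmarked norms are those of $L^2(\Omega)$.

\begin{prop}\label{tame}
If $\|Y\|_{W^{2,\infty}(\Omega)}\leq K_2$ on $[0,t]$, then $\Nc_s(t)\leq C(K_2)\Nc_s(0)$ for each integer $s\geq3$.
\end{prop}
\begin{proof}
By \eqref{gradV}, $\dot Y$ is a smooth function of $(t,y,Y,\nabla Y)$. Trading time derivatives for spatial ones and applying \eqref{GN} to $\nabla^2Y$, we obtain
\begin{equation}\label{prod}
\|\partial^{l_1}Y\cdots\partial^{l_q}Y\|\lesssim\Nc_r\qquad\text{if }\textstyle\sum_i(l_i-2)_+\leq r-2.
\end{equation}
Let $Z^s$ be a product of $s$ fields from $\mathcal Z\cup\{\dt\}$. Put $\xi=Z^sx$ and $f^\sharp=Z^sf-\xi^iD_if$. Regarding $V$ as a function of $(X,v,\zeta)$, define $W=V_vv^\sharp+V_\zeta\zeta^\sharp$. If $f$ is a smooth function of $(X,V)$, then the Leibniz and chain rules and \eqref{prod} give
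\[
\|Z^sD_\mu f-D_\mu f^\sharp\|+\|\partial(f^\sharp-f_VW)\|\lesssim\Nc_s,\qquad\|f^\sharp-f_VW\|\lesssim\Nc_{s-1}.
\]
By \eqref{Veq}, both $D_\mu(A^{\mu\nu}W_\nu)$ and $\dot X^\mu(D_\mu W_\nu-D_\nu W_\mu)$ are therefore $O(\Nc_s)$ in $L^2$. Hence the current
\[
\mathcal P^\mu=A^{\mu\nu}W_\nu(\dot X\cdot W)-\tfrac12\dot X^\mu A(W,W)
\]
satisfies $\|D_\mu\mathcal P^\mu\|_{L^1}\lesssim\Nc_s^2$, and $-2\mathcal P^0=\gamma^{il}W_iW_l-A^{00}(\dot X\cdot W)^2\sim|W|^2$.

On $\Gamma$, we have $Z^s\zeta=0$, and so $\dot X\cdot W=-\zeta^\sharp/u^0=G\cdot\xi$. By \eqref{dv}, \eqref{Ndot} and \eqref{bc},
\[
(\mathcal P^i-v^i\mathcal P^0)N_i=J^0(G\cdot\xi)(N\cdot v^\sharp)=-J^0|G|(N\cdot\xi)\bigl(\dt+O(1)\bigr)(N\cdot\xi).
\]
Here $\dot G$ is bounded in terms of $K_2$. Thus
\[
\mathcal E=\sum_{Z^s}\Bigl(-\int_\Omega\mathcal P^0\det F+\frac12\int_\Gamma J^0\beta|G|(N\cdot\xi)^2\Bigr)
\]
satisfies $\dot{\mathcal E}\lesssim\mathcal E+\Nc_s^2$. At $t=0$, $\xi$ is either a fixed smooth function or a derivative of $v$ of order at most $s-1$. So $\mathcal E(0)\lesssim\Nc_s(0)^2$ by the trace theorem.

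Let $\mathcal L=\|x\|_{H^s}+\Nc_{s-1}+\Nc_s(0)$. Then $\|Z^sV\|\lesssim\mathcal E^{1/2}+\mathcal L$. By \eqref{divcurl} and \eqref{gradV}, $\nabla V=\Phi\cdot(1,ZV,\dot V,\omega)$. Applying $\nabla^lZ^{s-1-l}$ and estimating products as in \eqref{prod} gives
\[
\|\nabla^{l+1}Z^{s-1-l}V\|\lesssim\sum\|\nabla^lZ^{s-l}V\|+\mathcal L,\qquad0\leq l<s.
\]
By induction, $\Nc_s^2\lesssim\mathcal E+\mathcal L^2$. Since $\dot{\mathcal L}\lesssim\Nc_s$, Gronwall's inequality completes the proof.
\end{proof}

\begin{cor}\label{short}
There is a $T_0\in(0,1]$, depending only on $K$ and $\Nc_{s_*}(0)$, such that $\|Y(t)\|_{W^{2,\infty}}\leq\|Y(0)\|_{W^{2,\infty}}+1$ for $t\leq\min\{T,T_0\}$.
\end{cor}
\begin{proof}
As long as this bound holds, $Y(t)-Y(0)$ is bounded in $H^{s_*}$ and is $O(t)$ in $L^2$. Since $s_*>n/2+2$, it is $O(t^\theta)$ in $W^{2,\infty}$ for some $\theta>0$. A continuity argument finishes the proof.
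\end{proof}

From now on, we assume that $T\geq T_0$ and allow constants to depend on $T_0$. No bound on second derivatives is used in Sections \ref{wave}--\ref{mat}.

\section{The time differentiated wave equation}\label{wave}

\subsection{Notation}
Fix an integer $k\geq3$ and $t_1\in[T_0,T]$. Let $I=[0,t_1]$ and
\[
E=E_k(t_1)=1+\|V\|_{H^k(I;L^2(\Omega))}+\|F\|_{H^{k-1}(I;L^2(\Omega))}.
\]
We write $\|\cdot\|_r$ for the norm of $H^r(\R;L^2(\Omega))$. The symbol $O_r$ denotes a function whose norm in $H^r(I;L^2(\Omega))$ is $O(E)$.

We extend $x,V,\ell_v,\ell_x$ and $N$ from $I$ to $\R$ by one and the same higher order reflection,
\begin{equation}\label{ext}
f(t_1+\delta)=\theta(\delta)\sum_{l=1}^{k+10}b_lf(t_1-l\delta),\qquad\delta>0,
\end{equation}
and similarly at $t=0$. Here $\theta$ is a cutoff depending only on $k$ and $T_0$, and the $b_l$ are chosen so that $k+9$ derivatives match. Outside $I$, we define $v=\dot x$, $F=\nabla x$ and $G=\ell_x-\dt\ell_v$. The pointwise bounds persist, but the equations hold only on $I$. Other coefficients that are Lipschitz in time are extended to be constant in time outside $I$.

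Set $\xi=\dt^kx$. The Moser estimates \eqref{moser}, applied in $t$ for each $y$, give
\[
\|x\|_{k+1}+\|(V,\ell_v,\ell_x)\|_k+\|F\|_{k-1}+\|\nabla(\ell_v,\ell_x)\|_{k-2}\lesssim E.
\]
Applying $\int_\Gamma|f|^2\lesssim\|f\|\|f\|_{H^1(\Omega)}$ to the Fourier transform in time, we obtain
\begin{equation}\label{tr2}
\int_\Gamma\|x\|_{H^k(\R)}^2+\|G\|_{H^{k-2}(\R)}^2\lesssim E^2.
\end{equation}
The Littlewood--Paley operators $S_j,P_j$, the paraproduct $\Pi$ and the class of banded operators all act in time. They are defined in Appendix \ref{calc}.

For $f=x,v,\ell_v,\ell_x$, inequality \eqref{L3} gives $\|P_jf\|^3_{L^3(\R\times\Gamma)}\lesssim\|P_jf\|_0^2$, and the same holds for $S_0f$. Multiplying by $2^{2jk}$ and summing, we find that
\begin{equation}\label{tr3}
\int_\Gamma\mathsf b^3\lesssim E^2,\qquad\text{where}\quad\mathsf b(y)=\|G\|_{B^\sigma_{3,3}(\R)}+\|x\|_{B^{\sigma+2}_{3,3}(\R)},\quad\sigma=\frac{2k}3-1.
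\end{equation}

\subsection{The wave equation}
Define
\[
B^{\alpha\beta}=\det F\,A^{\mu\nu}D_\mu y^\alpha D_\nu y^\beta,\qquad\phi_s=\dt^{k-1}\Pi_{G_i}x^i.
\]
The coefficients $B^{\alpha\beta}$ are Lipschitz in time, $B^{00}\leq-c$ and $(B^{ab})\geq c$. Also $\partial_aB^{0a}$ is bounded, by the Piola identity, since $B^{0a}=(\cof F)^a_i(A^{0i}-v^iA^{00})$.

\begin{prop}\label{para}
There are functions $\phi$ and $\mathcal F^\alpha$ on $I\times\Omega$ such that
\begin{equation}\label{weq}
D_\mu\phi=\dt^kV_\mu+O_1,\qquad\mathcal F^\alpha=B^{\alpha\beta}\partial_\beta\phi+O_1,\qquad\partial_\alpha\mathcal F^\alpha=O_0,
\end{equation}
and, on $I\times\Gamma$,
\begin{equation}\label{wbc}
\phi=\phi_s,\qquad\|\nu_a\mathcal F^a-J^0\beta N\cdot\dot\xi\|_{L^2(I\times\Gamma)}\lesssim E.
\end{equation}
\end{prop}
\begin{proof}
Let $\psi=\varphi-\Pi_{V_i}x^i$. By \eqref{weber},
\[
d\psi=V_0dt+(V_i-\Pi_{V_i})dx^i-\Pi_{dV_i}x^i-V_a(0,y)dy^a.
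\]
The components of $dx^i$ are Lipschitz in time, and those of $dV$ are bounded. By \eqref{P1} and \eqref{P3}, the two middle terms sum to $\Pi_{dx^i}V_i+O_{k+1}$. By \eqref{P4}, $d\dt^k\psi=\dt^kV_\mu\,dX^\mu+O_1$.

Next, let $R=\ell-\Pi_{\ell_v}v-\Pi_{\ell_x}x$. By \eqref{P1},
\[
dR=\ell_tdt+(\ell_v-\Pi_{\ell_v})dv+(\ell_x-\Pi_{\ell_x})dx-\Pi_{d\ell_v}v-\Pi_{d\ell_x}x=O_k.
\]
On $I\times\Gamma$, \eqref{bc} gives $\dot\psi=\ell-\dt\Pi_{\ell_v}x=R+\Pi_Gx$. Thus $\phi=\dt^{k-1}(\dot\psi-R)$ satisfies the first relations in \eqref{weq} and \eqref{wbc}.

For the mass equation, we telescope the determinant. Put
\[
C_j=\int_0^1\cof(S_{j-1}F+\theta P_jF)\,d\theta,\qquad Q^a=\sum_{j\geq0}(C_j)^a_iP_jx^i.
\]
The Piola identity holds for each $C_j$, and so $\det F=\det S_{-1}F+\partial_aQ^a$. The matrix $C_j-S_{j-5}\cof F$ is $O(2^{-j})$ and has spectrum in $|\tau|\lesssim2^j$. Hence, for each $y$ and $r\geq0$,
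\[
\|Q-\Pi_{\cof F}x\|_{H^{r+1}(\R)}\lesssim\|x\|_{H^r(\R)}.
\]
Use this and \eqref{P4} with $r=k+1$ in $\Omega$, and with $r=k$ on $\Gamma$. By \eqref{tr2}, the difference $\dt^{k+1}Q^a-(\cof F)^a_i\dot\xi^i$ is $O_1$, and its trace is $O(E)$ in $L^2(I\times\Gamma)$.

Now set $\mathcal F^0=-J^0\dt^k\det F$ and $\mathcal F^a=J^0\dt^{k+1}Q^a$. The second relation in \eqref{wbc} follows. By \eqref{weber}, \eqref{dv} and \eqref{moser2},
\[
\mathcal F^\alpha=\det F\,D_\mu y^\alpha A^{\mu\nu}\dt^kV_\nu+O_1=B^{\alpha\beta}\partial_\beta\phi+O_1.
\]
Finally, $\partial_\alpha(\mathcal F^\alpha/J^0)=-\dt^{k+1}\det S_{-1}F$ is bounded and $J^0$ is Lipschitz, so $\partial_\alpha\mathcal F^\alpha=O_0$.
\end{proof}

\subsection{The surface part}
We call $z$ a \emph{surface function} if $z=\Kc_i\xi^i$, where the scalar operators $\Kc_i=\Kc_i(y)$ are banded of order $0$ and their derivatives $\nabla\Kc_i$ in the parameter $y$ map $H^1(\R)$ to $L^2(\R)$, with uniform bounds. Since $\ell_v$ and $\ell_x$ are Lipschitz,
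\begin{equation}\label{gradG}
|\nabla S_jG|\lesssim1+2^j.
\end{equation}
Hence $\phi_s$ and $\dot\phi_s$ are surface functions.

\begin{lem}\label{harm}
A surface function $z$ satisfies $\|z\|_1+\|z\|_{L^2(\R\times\Gamma)}\lesssim E$ and $\nabla z=f_0+\dt f_1$ with $\|(f_0,f_1)\|_0\lesssim E$. Moreover,
\begin{equation}\label{almost}
\|\partial_a(B^{ab}\partial_bz)\|_{L^2(I;H^{-1}(\Omega))}\lesssim E.
\end{equation}
\end{lem}
\begin{proof}
The first assertions follow from \eqref{tr2}, $\|\xi\|_1\lesssim E$ and $\nabla\xi=\dt(\dt^{k-1}F)$. By Lemma \ref{lap}, for \eqref{almost} it suffices to show that $\Dc(\Kc\xi)=O_0$ for each $\Kc=\Kc_i$.

Write $\Dc=\mathsf D\nabla$, where the matrix $\mathsf D$ is a smooth function of $(X,V,F)$ on $I$, and hence Lipschitz in time. Applying $\dt^{k-1}$ and $\dt^{k-2}$ to \eqref{divcurl}, and using \eqref{moser}, \eqref{moser2} and the boundedness of $\dot F$ and $\dot V$, we obtain
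\begin{equation}\label{Dxi}
\Dc\xi=O_0,\qquad\|\Dc\dt^{k-1}x\|_{L^2(I\times\Omega)}\lesssim E_{k-1}(t_1).
\end{equation}
Outside $I$, \eqref{ext} expresses $\nabla\xi(t)$ as a combination of values $\nabla\xi(t')$ at reflected times $t'\in I$, plus terms that are $O(E)$ in $L^2$. Each difference $\mathsf D(t)-\mathsf D(t')$ is Lipschitz in $t$ and is $O(\varrho(t))$, where $\varrho=\min\{1,\dist(t,I)\}$. Consequently, on all of $\R\times\Omega$,
\[
\mathsf D\nabla\xi=f_2+\dt(\varrho f_3),\qquad\|(f_2,f_3)\|_0\lesssim E.
\]
Since $\varrho=0$ on $I$, we have there
\[
\Dc(\Kc\xi)=\mathsf D(\nabla\Kc)\xi+[\mathsf D,\Kc]\dt(\dt^{k-1}F)+\Kc f_2+[\Kc\dt,\varrho]f_3.
\]
Each term is $O_0$, by Lemma \ref{comm}.
\end{proof}

In particular, $\|\phi_s\|_2+\|\nabla\phi_s\|_0\lesssim E$. The \emph{acoustic part} $\phi_0=\phi-\phi_s$ vanishes on $I\times\Gamma$ and satisfies $\partial\phi_0=O_0$.

\section{The adiabatic multiplier}\label{mult}

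\subsection{Formal series}
A \emph{coefficient of weight $l$} is a finite sum of expressions $f(G)\,\dt^{l_1}G_{i_1}\cdots\dt^{l_q}G_{i_q}$ with $f$ smooth and $l_1+\dots+l_q=l$. A \emph{series of degree $r$} is a formal sum $\sum_{l\geq0}c^{(l)}\dt^{r-l}$, where $c^{(l)}$ has weight $l$. Products and adjoints are defined by $\dt^*=-\dt$ and the Leibniz rule, with $\dt^{-1}c=\sum_{i\geq0}(-1)^i(\dt^ic)\dt^{-i-1}$.

Solving recursively for its coefficients, we find a unique series $\Sigma=\af^{-1/2}\dt+\cdots$ of degree $1$ with $\Sigma^2=\dt\af^{-1}\dt$, where $\af=\af(G)$. By uniqueness, $\Sigma^*=-\Sigma$. Hence
\[
M_1=\dt^{-k}\Sigma^{2k+1}\dt^{-k},\qquad M_2=\dt^{1-k}\Sigma^{2k-1}\dt^{1-k}
\]
are skew series of degree $1$ with positive leading coefficients. Since $\Sigma^2\dt^{-1}\af=\dt$ and $G=-\af\hat N$, they satisfy the key identity
\begin{equation}\label{key}
M_1\dt^{k-1}G=-\dt^{-1}M_2\dt^k\hat N,
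\end{equation}
in which both sides are products of series.

\subsection{Quantization}
Let $m\geq10$ be a large integer. For $j\in\mathbb Z$ and a coefficient $c$ of weight $l$, set
\[
G^{(j)}=\frac1m\sum_{i=m+1}^{2m}S_{j-i}G,\qquad c_j=S_{j-5}\bigl[c(G^{(j)})\bigr],\qquad\Op(c)=\sum_{j\in\mathbb Z}c_jP_j.
\]
For a series $M$ of degree $r$, put $\Op(M)=\sum_{l<k}\Op(c^{(l)})\dt^{r-l}$. Define the skew operators
\[
\Mc_i=\tfrac12\bigl(\Op(M_i)-\Op(M_i)^*\bigr),\qquad i=1,2.
\]
We have $[\dt,\Op(c)]=\Op(\dt c)$. By Bernstein's inequality and \eqref{gradG},
\[
|c_j|\lesssim2^{(j-m)l},\qquad|\nabla c_j|\lesssim2^{jl}(1+2^j).
\]
Thus $\Op(M)$ is banded of order $r$, and $\Mc_1\phi_s$ is a surface function, uniformly in $m$. On the range of $P_j$,
\begin{equation}\label{local}
\Op(c)-c_j=\sum_{|i-j|\leq C}(c_i-c_j)P_i,\qquad\Op(c)^*-c_j=\sum_{|i-j|\leq C}P_i(c_i-c_j).
\end{equation}
The first formula holds on all functions with spectrum in $|\tau|\sim2^j$.

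The averaging ensures that $|G^{(j+1)}-G^{(j)}|\lesssim1/m$. For $c,c'$ of weight $0$, we therefore have $|c_{j+1}-c_j|+|c_j-c(G^{(j)})|\lesssim1/m$, and \eqref{local} shows that
\begin{equation}\label{slow}
\Op(c)^*-\Op(c)=O(1/m),\qquad\Op(c)\Op(c')-\Op(cc')=O(1/m)
\end{equation}
as banded operators of order $0$.

We also need a finer measure of the errors. Fix $y\in\Gamma$ and let
\[
\delta_j=\sum_{i\geq0}\min\{1,2^{(i-j)k}\}\|P_i(G,N)\|_{L^3(\R)},
\]
with $P_0$ replaced by $S_0$. Then $\delta_j\sim\delta_{j+1}$, and for $f=G,N$,
\begin{equation}\label{env}
\|f-S_jf\|_{L^3}+2^{-jk}\|\dt^kS_jf\|_{L^3}\lesssim\delta_j,\qquad\|f\|_{L^3}\lesssim\delta_0.
\end{equation}
The function $N$ is the extension of $\hat N(G)|_I$. So $\|N\|_{B^\sigma_{3,3}}\lesssim\mathsf b$, by \eqref{besov} and the boundedness of \eqref{ext} on $L^3$ and $W^{k,3}$. As $0<\sigma<k$, it follows that
\begin{equation}\label{envsum}
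\sum_{j\in\mathbb Z}(2^{j\sigma}\delta_j)^3\lesssim\mathsf b^3.
\end{equation}
We call an operator $\Kc$ \emph{negligible} of order $r$ if it is banded of order $r$, uniformly in $m$, and
\[
\|\Kc P_j\|_{L^3(\R)\to L^{3/2}(\R)}\leq C_m2^{jr}\delta_j.
\]
Composition with a banded operator, on either side, preserves this property.

\begin{lem}\label{hom}
For any series $M,M'$, the operators $\Op(M)\Op(M')-\Op(MM')$ and $\Op(M)^*-\Op(M^*)$ are negligible, with orders equal to the degrees of $MM'$ and $M$. Also $\Pi_G-\Op(G)$ is negligible of order $0$.
\end{lem}
\begin{proof}
Constants in this proof may depend on $m$. Let $c$ have weight $l$. If $l\geq k$, then \eqref{GN} and \eqref{env} give
\begin{equation}\label{high}
\|c(G^{(j)})\|_{L^3}\lesssim\|\dt^lG^{(j)}\|_{L^3}\lesssim2^{jl}\delta_j,
\end{equation}
so $\Op(c)$ is negligible by H\"older's inequality. For any $l$, applying \eqref{high} to $\dt^kc$ gives
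\begin{equation}\label{tail}
\|c_j-c(G^{(j)})\|_{L^3}\lesssim2^{-jk}\|\dt^kc(G^{(j)})\|_{L^3}\lesssim2^{jl}\delta_j.
\end{equation}
The same bound holds for $c(G^{(j+1)})-c(G^{(j)})$, by Bernstein's inequality and $\|G^{(j+1)}-G^{(j)}\|_{L^3}\lesssim\delta_j$. Hence it holds for $c_{j+1}-c_j$.

By \eqref{local} and \eqref{tail}, the operators $\Op(c)^*-\Op(c)$ and $\Op(c)\Op(c')-\Op(cc')$ are negligible. The Leibniz rule for $\dt$ holds exactly. That for $\dt^{-1}$, cut off after $k$ terms, has the negligible remainder $(-1)^k\dt^{-1}\Op(\dt^kc)\dt^{-k}$. This proves the first assertion. The second follows from \eqref{env}.
\end{proof}

\subsection{Positivity}
Let $0<h\leq T_0/2$ and $I_h=[t_1-h,t_1]$. Let $w$ be the continuous function that vanishes outside $I$, is affine on $[0,t_1-h]$ and on $I_h$, and satisfies $w(t_1-h)=h$. Then
\begin{equation}\label{w}
0\leq w\leq h,\qquad\dot w=-1_{I_h}+O(h),\qquad\|wf\|_{H^1(\R)}\lesssim h^{1/2}\|f\|_{H^1(I)}.
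\end{equation}
We write $o(1)$ for a quantity bounded by $\varepsilon(m)+C_mh^{1/4}$, where $\varepsilon(m)\to0$ as $m\to\infty$, uniformly in $y$, $t_1$ and the solution.

Suppose that $f_1,f_2$ have spectra in $|\tau|\sim2^i$ and $|\tau|\sim2^j$, with $i-j$ large. The Fourier transforms of $w$ and $1_{I_h}$ are $O(|\tau|^{-2})$ and $O(|\tau|^{-1})$, and $\|f_2\|_{L^\infty}\lesssim2^{j/2}\|f_2\|_{L^2}$. Therefore
\begin{equation}\label{far}
2^i\Bigl|\int wf_1f_2\Bigr|+\Bigl|\int_{I_h}f_1f_2\Bigr|\lesssim2^{(j-i)/2}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\end{equation}

\begin{lem}\label{pos}
There is a $c_0>0$ such that, for $\Mc=\Mc_1,\Mc_2$, all $y\in\overline\Omega$ and all real $f\in H^1(\R)$,
\[
\int wf\Mc f\geq c_0\|f\|^2_{L^2(I_h)}-o(1)\|f\|^2_{L^2(\R)},\qquad\int w\dot f\,\dt^{-1}\Mc f\geq-o(1)\|f\|^2_{L^2(\R)}.
\]
\end{lem}
\begin{proof}
Let $c\geq4c_0$ be the leading coefficient of the series, and let $\mathcal C=\Op(c)$. By \eqref{slow} and the bounds on coefficients of positive weight, $\Mc-\mathcal C\dt$ and $\Mc-\dt\mathcal C$ are $O(1/m)$ as banded operators of order $1$.

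We claim that $[w,\mathcal C]\dt$ and $[1_{I_h},\mathcal C]$ have norm $o(1)$ on $L^2$. Consider their blocks $P_i(\cdot)P_j$. For $|i-j|$ large, these are $O(2^{-|i-j|/2})$ by \eqref{far}. For $|i-j|\leq q$, we may subtract from $\mathcal C$ the multiplication by $c_{\min\{i,j\}}$, which commutes with $w$ and $1_{I_h}$. In the block, $\mathcal C$ is then replaced by
\[
\sum_{|r-j|\leq q+10}(c_r-c_{\min\{i,j\}})P_r.
\]
The kernel of this operator is bounded by $C_qm^{-1}2^j(1+2^j|t-t'|)^{-3}$, so these blocks are $O(C_q/m)$. Schur's test bounds the norms by $C2^{-q/2}+C_q/m$, which proves the claim.

Let $\mathsf q=\langle1_{I_h}f,\mathcal C1_{I_h}f\rangle$. By skewness, Lemma \ref{comm} and the claim, up to errors $o(1)\|f\|_{L^2}^2$ we have
\begin{align*}
\int wf\Mc f&=\tfrac12\langle f,[w,\Mc]f\rangle=-\tfrac12\langle f,\mathcal C(\dot wf)\rangle=\tfrac12\mathsf q,\\
\int w\dot f\,\dt^{-1}\Mc f&=-\int\dot wf\,\dt^{-1}\Mc f-\int wf\Mc f=\mathsf q-\tfrac12\mathsf q.
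\end{align*}
Finally, with $d=(c-2c_0)^{1/2}$, \eqref{slow} gives $\mathcal C=2c_0+\Op(d)^*\Op(d)+O(1/m)$. Hence $\mathsf q\geq(2c_0-o(1))\|f\|^2_{L^2(I_h)}$.
\end{proof}

\subsection{The boundary term}

\begin{prop}\label{bdry}
The function $\chi=\Mc_1\phi_s$ satisfies
\[
\int_{I\times\Gamma}wJ^0\beta\,(N\cdot\dot\xi)\,\chi\leq o(1)E^2.
\]
\end{prop}
\begin{proof}
Fix $y\in\Gamma$ and put $\lambda=J^0\beta$. By \eqref{tr2} and \eqref{tr3}, it suffices to bound the time integral from above by $o(1)(\|x\|_{H^k(\R)}^2+\mathsf b^3)$. Let $\eta=\dt^k\Op(\hat N_i)x^i$. By \eqref{key} and Lemma \ref{hom},
\begin{equation}\label{chi}
\chi=-\dt^{-1}\Mc_2\eta+\Kc'\xi,
\end{equation}
with $\Kc'$ negligible of order $0$. Since $N$ is Lipschitz in time, \eqref{P4} gives
\begin{equation}\label{flux}
N\cdot\dot\xi=\dot\eta+\Kc''\xi+r,\qquad\Kc''=\dt^{k+1}\bigl(\Pi_N-\Op(\hat N)\bigr)\dt^{-k},
\end{equation}
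where $\|r\|_{L^2}\lesssim\|x\|_{H^k}$. The term $r$ contributes $O(h)\|x\|_{H^k}^2$.

The operator $\Kc''$ is banded of order $1$, and we claim that
\begin{equation}\label{onI}
\|\Kc''P_j\|_{L^3(\R)\to L^{3/2}(I)}\leq C_m2^j\delta_j.
\end{equation}
Write $\Pi_N-\Op(\hat N)=\sum d_jP_j$. It suffices to show that $\|\dt^ld_j\|_{L^3(I)}\leq C_m2^{jl}\delta_j$ for $l\leq k+1$. For $j<0$, this follows from $|\hat N(G)|\lesssim|G|$. For $j\geq0$ and $l=0$, it follows from \eqref{env} and \eqref{tail}, because $N=\hat N(G)$ on $I$. For $l\geq k$, it follows from \eqref{env} and \eqref{high}. Interpolation on $I$ gives the remaining cases.

\smallskip\noindent\emph{The error terms.} These are $\int w\lambda\chi\,\Kc''\xi$ and $\int w\lambda\dot\eta\,\Kc'\xi$. By \eqref{P2} and \eqref{w}, replacing $\lambda\chi$ and $\lambda\dot\eta$ by $\Pi_\lambda\chi$ and $\Pi_\lambda\dot\eta$ costs $O(h^{1/2})\|x\|_{H^k}^2$. Each term then has the form
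\[
\sum_{i,j}\int w\,(\Kc_1P_i\xi)(\Kc_2P_j\xi),
\]
where $\Kc_1,\Kc_2$ are banded of orders $0$ and $1$, and one of them is $\Kc'$ or $\Kc''$. By \eqref{far}, the sum over $|i-j|>m$ is $O(2^{-m/2})\|\xi\|_{L^2}^2$. Since $w$ is supported in $I$, H\"older's inequality and \eqref{onI} bound the sum over $|i-j|\leq m$ by
\[
C_mh\sum_j2^j\delta_j\|P_j\xi\|_{L^3}^2\leq C_mh\,\mathsf b^3.
\]
In the last step, we used \eqref{envsum} and the identity $1-\sigma+2(k-\sigma-2)=0$.

\smallskip\noindent\emph{The main term.} Let $f=\lambda^{1/2}\eta$. By Lemma \ref{comm} and \eqref{w},
\[
-\int w\lambda\dot\eta\,\dt^{-1}\Mc_2\eta=-\int w\dot f\,\dt^{-1}\Mc_2f+O(h^{1/2})\|\xi\|^2_{L^2}.
\]
By Lemma \ref{pos}, this is at most $o(1)\|\xi\|_{L^2}^2$.
\end{proof}

\section{Estimates for the material derivatives}\label{mat}

\subsection{Energy estimates}

\begin{lem}\label{energy}
We have $\|\nabla\phi_s\|_{L^2(I_h\times\Omega)}+\|\dt^kV\|_{L^2(I_h\times\Omega)}\leq\varepsilon E$ for any given $\varepsilon>0$, provided that $m$ is large and $h$ is small depending on $m$.
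\end{lem}
\begin{proof}
Unmarked integrals are over $I\times\Omega$, and $\approx$ denotes equality up to $O(h^{1/2}E^2)$. By \eqref{w} and integration by parts in time,
\begin{equation}\label{rule}
\int wf\,\dt f'\approx\int f\,\dt(wf')\approx\int f'\,\dt(wf)\approx0\qquad\text{if }f=O_1,\ f'=O_0.
\end{equation}
Let $\chi$ be either $\dot\phi_0$ or a surface function. In both cases, $\chi=O_0$, $\nabla\chi=O_0+\dt O_0$, and the trace of $\chi$ is $O(E)$ in $L^2$. Testing \eqref{weq} with $w\chi$, and using \eqref{wbc} and \eqref{rule}, we get
\begin{equation}\label{weak}
\int B^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta(w\chi)\approx\int_{I\times\Gamma}wJ^0\beta(N\cdot\dot\xi)\chi.
\end{equation}
Moreover, for a surface function $z$,
\begin{equation}\label{mixed}
\int wB^{0a}\dot\phi_0\,\partial_az=-\int wz\bigl(B^{0a}\dt\partial_a\phi_0+(\partial_aB^{0a})\dot\phi_0\bigr)\approx0,
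\end{equation}
because $\phi_0$ vanishes on $\Gamma$ and $z=O_1$.

\smallskip\noindent\emph{The acoustic part.} Take $\chi=\dot\phi_0$, so that the right side of \eqref{weak} vanishes, and write $\phi=\phi_0+\phi_s$. We claim that the contribution of $\phi_s$ is $\approx0$. For $\alpha=0$, this follows from \eqref{rule}. For $(\alpha,\beta)=(a,0)$, integrate by parts in time and use \eqref{mixed} with $z=\dot\phi_s$. For spatial $\alpha$ and $\beta$, Lemma \ref{harm}, applied to $\phi_s$ and $\dot\phi_s$, shows that $\Lambda=\partial_b(B^{ab}\partial_a\phi_s)$ is $O(E)$ in $H^1(I;H^{-1}(\Omega))$. The contribution is $\int_I\langle\dt(w\Lambda),\phi_0\rangle$, which is $\approx0$ by \eqref{w}. Thus
\[
0\approx\int B^{\alpha\beta}\partial_\alpha\phi_0\,\partial_\beta(w\dot\phi_0)\approx-\frac12\int\dot w\bigl(B^{ab}\partial_a\phi_0\partial_b\phi_0-B^{00}\dot\phi_0^2\bigr),
\]
and so $\|\partial\phi_0\|^2_{L^2(I_h\times\Omega)}\lesssim h^{1/2}E^2$.

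\smallskip\noindent\emph{The surface part.} Take $\chi=\Mc_1\phi_s$. On the left of \eqref{weak}, the terms with $\beta=0$ and the term $wB^{0b}\dot\phi_s\partial_b\chi$ are $\approx0$ by \eqref{rule}. The other terms that contain $\phi_0$ are $\approx0$ by \eqref{mixed} and \eqref{almost}. Put $f=(B^{ab})^{1/2}\nabla\phi_s$. We have $\|(\nabla\Mc_1)\phi_s\|_0\lesssim\|\phi_s\|_2\lesssim E$, so Lemma \ref{comm} shows that the remaining term is
\[
\int wB^{ab}\partial_a\phi_s\,\partial_b(\Mc_1\phi_s)\approx\int wf\cdot\Mc_1f.
\]
Lemma \ref{pos} and Proposition \ref{bdry} now give $\|\nabla\phi_s\|^2_{L^2(I_h\times\Omega)}\leq o(1)E^2$.

Finally, every $O_1$ function, and in particular $\dot\phi_s$, is $O(h^{1/2}E)$ in $L^2(I_h\times\Omega)$. The bound for $\dt^kV$ therefore follows from \eqref{weq}.
\end{proof}

\subsection{Elliptic estimates}
We say that a quantity is of \emph{lower order} (l.o.) if, for every $\varepsilon'>0$, it is bounded by $\varepsilon'E+C$, where $C$ may depend on $\varepsilon',\ep$ and $m$. For a function, this refers to its norm in $L^2(I\times\Omega)$. By interpolation, $E_{k-1}(t_1)$ is of lower order. So is $\sum_{j\geq0}f_j$ whenever
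\begin{equation}\label{lo}
\|f_j\|_{L^2(I\times\Omega)}\leq C_{\ep,m}\min\{2^{-j/2}E,\,2^{jk}\}.
\end{equation}

\begin{lem}\label{Fest}
For small $\ep>0$, and with $C$ independent of $\ep,m,h$,
\[
\|\dt^{k-1}F\|_{L^2(I_h\times\Omega)}\leq C\|\nabla\phi_s\|_{L^2(I_h\times\Omega)}+C(\ep+2^{-m})E+\text{\rm l.o.}
\]
\end{lem}
\begin{proof}
Let $W=\dt^{k-1}x$ and $W_j=P_jW$. All sums are over $j\geq0$. We have
\begin{equation}\label{dy}
\|W_j\|_0\lesssim2^{-2j}E,\qquad|\nabla W_j|\lesssim2^{j(k-2)},\qquad\|G-G^{(j)}\|_0\leq C_m2^{-j(k-1)}E.
\end{equation}
For each series discarded below, the second bound in \eqref{lo} is immediate from the pointwise bounds, and the first follows from \eqref{dy} and \eqref{gradG}. Define
\[
W'=\sum\af(G^{(j)})W_j,\qquad z_1=\sum G^{(j)}\cdot W_j.
\]
Then $\nabla W'=\af(G)\nabla W+\text{l.o.}$, and so $\Dc W'$ is of lower order by \eqref{Dxi}. Similarly, using Bernstein's inequality and $|P_jF|\lesssim2^{-j}$,
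\[
\nabla\phi_s=\sum\dt^{k-1}\bigl(G^{(j)}\cdot P_jF\bigr)+\text{l.o.}
\]
By almost orthogonality, the terms in which a time derivative falls on $G^{(j)}$ sum to $O(2^{-m}E)$. Hence $\nabla z_1=\nabla\phi_s+O(2^{-m}E)+\text{l.o.}$

On $I\times\Gamma$, let $e_j=\af(G^{(j)})N_\ep+G^{(j)}$ and $e=\af(G)N_\ep+G=|G|(N_\ep-N)$. Extend them to a collar of $\Gamma$ so that they are constant along normal lines. Let $\theta_j(y)$ be cutoffs in the collar that equal $1$ on $\Gamma$, are supported where $\dist(y,\Gamma)\lesssim2^{-j}$, and satisfy $|\nabla\theta_j|\lesssim2^j$. With $z_2=\sum\theta_je_j\cdot W_j$, we have $N_\ep\cdot W'=z_2-z_1$ on $\Gamma$. By \eqref{tr2},
\[
\|\theta_j(e_j-e)\|_{L^2(I\times\Omega)}\lesssim2^{-j/2}\|G-G^{(j)}\|_{L^2(\R\times\Gamma)}\leq C_m2^{-j/2}2^{-j(k-2)}E.
\]
Together with \eqref{dy}, this gives $\nabla z_2=e\cdot\sum\theta_j\nabla W_j+\text{l.o.}$ The first term is $O(\ep E)$, by Plancherel's theorem in $t$.

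The functions $W',z_1,z_2$ themselves are of lower order. It remains to apply Lemma \ref{gaff} to $W'$ and $z=z_2-z_1$ at each $t\in I_h$.
\end{proof}

\begin{thm}\label{time}
Suppose that \textup{(H.1)--(H.5)} hold and that $T\geq T_0$. Then, for every integer $k\geq3$,
\[
E_k(T)\leq C(k,K,T,T_0)\,E_k(T_0).
\]
\end{thm}
\begin{proof}
In Lemmas \ref{energy} and \ref{Fest}, choose in turn $\ep$ and $\varepsilon$ small, $m$ large, $h$ small and $\varepsilon'$ small. We obtain
\[
\|V\|_{H^k(I_h;L^2(\Omega))}+\|F\|_{H^{k-1}(I_h;L^2(\Omega))}\leq\tfrac12E_k(t_1)+C,
\]
with $h$ and $C$ independent of $t_1\in[T_0,T]$. Since $E_k(t_1)$ is finite, $E_k(t_1)\leq2E_k(t_1-h)+2C$. Iterating at most $T/h+1$ times proves the theorem.
\end{proof}

\section{A priori estimates}\label{ap}

We can now prove the main result. Recall that $x$ is the Lagrangian map, that $V=\zeta u$ determines $u$ and $p$, and that $s_*=\lfloor n/2\rfloor+3$, so that $2s_*=8$ when $n=3$.

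\begin{thm}\label{main}
Let $n\geq2$ and $T>0$, and suppose that $(u,p)$ is a solution of the relativistic Euler equations satisfying \textup{(H.1)--(H.5)}. Then, for every integer $s\geq3$,
\[
\sup_{0\leq t\leq T}\Bigl(\|x(t)\|_{H^s(\Omega)}+\|V(t)\|_{H^s(\Omega)}\Bigr)\leq C\bigl(1+\|V(0)\|_{H^s(\Omega)}\bigr).
\]
The constant $C$ depends only on $s,n,g,\rho,\Omega$ and on upper bounds for $K$, $T$ and $\|V(0)\|_{H^{2s_*}(\Omega)}$. The same bound holds for the $L^2(\Omega)$ norms of all spacetime derivatives of $(x,V)$ of order at most $s$.
\end{thm}
\begin{proof}
By Proposition \ref{tame} and \eqref{prod}, it suffices to bound $\|Y(t)\|_{W^{2,\infty}}$ on $[0,T]$. By Corollary \ref{short}, we may assume that $T\geq T_0$. For the rest of the proof, $s=s_*$ and $k=2s_*$, and constants may depend on $\Nc_k(0)$.

\smallskip\noindent\emph{Material derivatives.} Proposition \ref{tame}, applied on $[0,T_0]$, bounds $E_k(T_0)$. Theorem \ref{time} then gives $E_k(T)\lesssim1$. Extend $V$ from $[0,T]$ by \eqref{ext}. The functions $P_jV$ are uniformly Lipschitz in $n+1$ variables, and so
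\[
\|P_jV\|_{L^\infty}^{n+3}\lesssim\|P_jV\|_0^2\lesssim2^{-2jk}.
\]
Since $k>n+3$, it follows that $\ddot V$ is bounded.

\smallskip\noindent\emph{Spatial derivatives.} Fix $t$ and let
\[
\mathcal L=1+\|x\|_{H^s}+\|(V,\dot V,\ddot V)\|_{H^{s-1}}.
\]
The fields $\hat N=\hat N(G)$ and $\dt\hat N$ are smooth functions of $(X,V,\dot V,\ddot V)$. They are therefore bounded, and they are $O(\mathcal L)$ in $H^{s-1}$. For $Z\in\mathcal Z$, we have $\hat N\cdot Zx=0$ on $\Gamma$, and hence $\hat N\cdot Zv=-\dt\hat N\cdot Zx$ there.

Let $Z^{s-2}$ be a product of $s-2$ fields from $\mathcal Z$, and let $W=Z^{s-2}Zv$. Let $\Theta$ be the nearest point projection of $\R^n$ onto the ball of radius $\ep$ about the origin. The function
\[
z=-Z^{s-2}(\dt\hat N\cdot Zx)-[Z^{s-2},\hat N]\cdot Zv+\Theta(N_\ep-\hat N)\cdot W
\]
equals $N_\ep\cdot W$ on $\Gamma$. Since $\nabla v$ is bounded, \eqref{divcurl} and \eqref{moser} give, for every $\varepsilon'>0$,
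\[
\|\Dc W\|+\|\nabla z\|+C_\ep(\|W\|+\|z\|)\leq\ep\|\nabla W\|+\varepsilon'\|v\|_{H^s}+C_{\ep,\varepsilon'}\mathcal L.
\]
Fix $\ep$ small. Lemma \ref{gaff} then yields $\|\nabla W\|\lesssim\varepsilon'\|v\|_{H^s}+C_{\varepsilon'}\mathcal L$. Differentiating the second identity in \eqref{divcurl} gives, in the same way,
\[
\|\nabla^{l+1}Z^{s-1-l}v\|\lesssim\sum\|\nabla^lZ^{s-l}v\|+\varepsilon'\|v\|_{H^s}+C_{\varepsilon'}\mathcal L,\qquad1\leq l<s,
\]
where all the fields belong to $\mathcal Z$. Induction on $l$ and a small choice of $\varepsilon'$ give $\|v\|_{H^s}\lesssim\mathcal L$. By \eqref{gradV},
\begin{equation}\label{Vs}
\|V\|_{H^s}\lesssim\mathcal L.
\end{equation}

\smallskip\noindent\emph{Conclusion.} Square \eqref{Vs} and integrate over $[0,t]$, where $t\geq T_0$. By \eqref{aniso} and $E_k(T)\lesssim1$,
\[
\int_0^t\|V\|_{H^s}^2\lesssim1+\int_0^t\|x\|_{H^s}^2.
\]
Since $\dot x=v(X,V)$, the right side also bounds $\|x(t)\|_{H^s}^2$. For $t\leq T_0$, both quantities are already bounded. Gronwall's inequality therefore bounds $x$ in $L^\infty([0,T];H^s)$ and $V$ in $L^2([0,T];H^s)$. By \eqref{aniso2}, $V$ is bounded in $L^\infty([0,T];H^{s-1/4})$. As $s-1/4>n/2+2$, this gives the required bound in $W^{2,\infty}$.
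\end{proof}

\begin{cor}
Suppose that a solution satisfies \textup{(H.1)--(H.5)} on every interval $[0,T']$ with $T'<T<\infty$, with the same constant $K$. Then $(x,V)$ extends smoothly to $[0,T]\times\overline\Omega$. The map $x(T,\cdot)$ is an immersion, and the equations, the boundary conditions and the Taylor sign condition hold up to $t=T$.
\end{cor}
\begin{proof}
By Theorem \ref{main} and Sobolev's inequality, all derivatives of $(x,V)$ are bounded on $[0,T)\times\Omega$. The matrix $F^{-1}$ is also bounded.
\end{proof}

\begin{rem}
The estimates do not depend on the distance between different parts of the surface. They remain valid up to a time of self-contact, which is the only degeneration that the hypotheses of the corollary allow.
\end{rem}

\appendix

\section{Calculus inequalities}\label{calc}

\subsection{Interpolation and Moser inequalities}
The following inequalities are standard; see \cite[Ch.~13]{Ta}. They hold on $\Omega$, and on intervals of length between $T_0$ and $T$. The Gagliardo--Nirenberg inequality is
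\begin{equation}\label{GN}
\|\partial^lf\|_{L^{qr/l}}\lesssim\|f\|_{L^\infty}^{1-l/r}\|f\|_{W^{r,q}}^{l/r},\qquad0\leq l\leq r,\quad1<q<\infty.
\end{equation}
It also holds on $\R$, with $\|\partial^rf\|_{L^q}$ as the last norm. For bounded $f,f'$, smooth $\Phi$, $1\leq l\leq r$ and $\varepsilon>0$, it implies
\begin{equation}\label{moser}
\|\Phi(f)\|_{H^r}\lesssim1+\|f\|_{H^r},\qquad\|\partial^lf\,\partial^{r-l}f'\|_{L^2}\leq\varepsilon\|f'\|_{H^r}+C_\varepsilon\|f\|_{H^r}.
\end{equation}
If in addition $f$ is Lipschitz, then
\begin{equation}\label{moser2}
\begin{gathered}
\|[\partial^r,f]f'\|_{L^2}\lesssim\|f\|_{H^r}+\|f'\|_{H^{r-1}},\\
\|\partial^r\Phi(f)-\Phi'(f)\partial^rf\|_{H^1}\lesssim1+\|f\|_{H^r}.
\end{gathered}
\end{equation}
The constants depend on the assumed pointwise bounds. On $I\times\Omega$, extension and the Fourier transform give, for $l\leq2$,
\begin{align}
\|\dt^lf\|_{L^2H^{s-1}}&\leq\varepsilon\|f\|_{L^2H^s}+C_\varepsilon\|f\|_{H^{2s}L^2},\label{aniso}\\
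\|f\|_{L^\infty H^{s-1/4}}&\lesssim\|f\|_{L^2H^s}+\|f\|_{H^{2s}L^2}.\label{aniso2}
\end{align}

\subsection{Paraproducts in time}
Let $\vartheta$ be a smooth even function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $j\in\mathbb Z$, let $S_j$ be the Fourier multiplier $\vartheta(2^{-j}\tau)$ on $\R$, and set
\[
P_j=S_j-S_{j-1},\qquad\Pi_\lambda f=\sum_{j\geq0}(S_{j-5}\lambda)P_jf.
\]
We use the following facts about Bony's paraproduct; see \cite[Ch.~2]{BCD} and, for \eqref{P2}, \cite[Ch.~5]{Me}. For $r>0$,
\begin{gather}
\|\Pi_\lambda f\|_{H^r}\lesssim\|\lambda\|_{L^\infty}\|f\|_{H^r},\qquad\|(\lambda-\Pi_\lambda)f\|_{H^r}\lesssim\|\lambda\|_{H^r}\|f\|_{L^\infty},\label{P1}\\
\|(\lambda-\Pi_\lambda)f\|_{H^1}+\|(\lambda-\Pi_\lambda)\dot f\|_{L^2}\lesssim\|\lambda\|_{W^{1,\infty}}\|f\|_{L^2},\label{P2}\\
\|\lambda f-\Pi_\lambda f-\Pi_f\lambda\|_{H^{r+1}}\lesssim\|\lambda\|_{W^{1,\infty}}\|f\|_{H^r}.\label{P3}
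\end{gather}
Since $[\dt,\Pi_\lambda]=\Pi_{\dot\lambda}$, it follows for integers $r\geq0$ that
\begin{equation}\label{P4}
\|\dt^r\Pi_\lambda f-\lambda\dt^rf\|_{H^1}\lesssim\|\lambda\|_{W^{1,\infty}}\|f\|_{H^r}.
\end{equation}
We also use the composition estimate \cite[Ch.~2]{BCD}
\begin{equation}\label{besov}
\|\Phi(f)\|_{B^\sigma_{3,3}}\leq C(\|f\|_{L^\infty})\|f\|_{B^\sigma_{3,3}},\qquad\sigma>0,\quad\Phi(0)=0.
\end{equation}

An operator $\Kc$ is \emph{banded of order $r$}, with constant $C_\Kc$, if $P_i\Kc P_j=0$ whenever $|i-j|$ exceeds a fixed number, and if the kernel of $\Kc P_j$ is bounded by
\[
C_\Kc2^{j(r+1)}(1+2^j|t-t'|)^{-3},\qquad j\in\mathbb Z.
\]
For example, $\dt^r$ is banded of order $r$ for all $r\in\mathbb Z$, and $\Pi_\lambda$ is banded of order $0$ for bounded $\lambda$. Adjoints and compositions of banded operators are banded, and orders add under composition. By almost orthogonality, operators of order $0$ are bounded on every $H^r(\R)$.

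\begin{lem}\label{comm}
If $\Kc$ is banded of order $1$, then $\|[\Kc,\lambda]\|_{L^2\to L^2}\lesssim C_\Kc\|\lambda\|_{W^{1,\infty}}$. If $\Kc$ is banded of order $0$, then $[\Kc,\lambda]\dt$ and $\dt[\Kc,\lambda]$ obey the same bound.
\end{lem}
\begin{proof}
Normalize both constants to $1$. An operator of order $1$ maps $H^1$ to $L^2$ and $L^2$ to $H^{-1}$, so $[\Kc,\lambda-\Pi_\lambda]$ is bounded by \eqref{P2}. By almost orthogonality, it remains to bound $[\Kc,\Pi_\lambda]P_j$ for large $j$. Let $\tilde P_j=\sum_{|i-j|\leq C}P_i$. Since $|S_i\lambda-\lambda|\lesssim2^{-i}$, the operator in question differs from $[\Kc\tilde P_j,\lambda]P_j$ by a uniformly bounded one. The kernel of this commutator is $O(2^j(1+2^j|t-t'|)^{-2})$, and Schur's test applies. For order $0$, apply the result to $\Kc\dt$ and $\dt\Kc$.
\end{proof}

\section{Elliptic systems}\label{ell}

Here $t$ is fixed. We use only that $F$ and $F^{-1}$ are bounded, that $\gamma$ is Lipschitz, and Lemma \ref{holder}. We write $dx=\det F\,dy$.

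\begin{lem}\label{lap}
Every vector field $W\in H^1(\Omega)$ satisfies
\[
\|\partial_a(B^{ab}\partial_bW^i)\|_{H^{-1}(\Omega)}\lesssim\|\Dc W\|+\|W\|.
\]
\end{lem}
\begin{proof}
Let $\chi\in H^1_0(\Omega)$. Up to errors $O((\|\Dc W\|+\|W\|)\|\nabla\chi\|)$,
\begin{align*}
\int B^{ab}\partial_aW^i\partial_b\chi\,dy&=\int\gamma^{rl}D_rW^iD_l\chi\,dx=\int D_r(\gamma^{ri}W^l)D_l\chi\,dx\\
&=\int D_l(\gamma^{ri}W^l)D_r\chi\,dx=0.
\end{align*}
The second equality uses the curl, the third is integration by parts, and the last uses the divergence.
\end{proof}

The next lemma is a Gaffney inequality that involves no curvature.

\begin{lem}\label{gaff}
There are $\ep_0>0$ and $C$ with the following property. If $\ep\leq\ep_0$, $W,z\in H^1(\Omega)$, and $z=N_\ep\cdot W$ on $\Gamma$, then
\[
\|\nabla W\|\leq C\bigl(\|\Dc W\|+\|\nabla z\|\bigr)+C_\ep\bigl(\|W\|+\|z\|\bigr).
\]
\end{lem}
\begin{proof}
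Using cutoffs whose squares sum to $1$, we may assume that $W$ and $z$ are supported in a small patch on which $\gamma$, $N$ and $N_\ep$ vary by $O(\ep)$. Freeze $\gamma$ at a point of the patch, at the cost of $C\ep\|\nabla W\|$. After a linear change of $x$ and $W$, we may assume that $\gamma^{il}=\delta^{il}$ and, for a patch that meets $\Gamma$, that $N$ and $N_\ep$ are within $O(\ep)$ of $\kappa\,dx^n$ for a constant $\kappa\sim1$. Then
\[
|DW|^2=(D_iW^i)^2+\sum_{i<l}(D_iW^l-D_lW^i)^2+2\sum_{i<l}\bigl(D_iW^lD_lW^i-D_iW^iD_lW^l\bigr),
\]
with no further summation inside the two sums. The integral against $dx$ of a term in the last sum is
\[
\pm\int_\Omega dW^i\wedge dW^l\wedge\bigwedge_{r\neq i,l}dx^r.
\]
By Stokes' theorem, it depends only on the traces of the functions on $\Gamma$. In particular, it vanishes for an interior patch.

If $l=n$, replace $W^n$ by $W^n-\kappa^{-1}(N_\ep\cdot W-z)$. The gradient of this function is bounded by $C\ep|\nabla W|+C|\nabla z|+C_\ep|W|$. If $l<n$, replace $x^n$ by the function that agrees with it on $\Gamma$ and is constant along the normal lines of $\Gamma$. Its gradient is $O(\ep)$ on the patch, because $N$ annihilates the tangential derivatives of $x$. Altogether,
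\[
\|\nabla W\|^2\leq C\|\Dc W\|^2+C\|\nabla W\|\bigl(\ep\|\nabla W\|+\|\nabla z\|+C_\ep\|W\|\bigr),
\]
which proves the lemma when $\ep$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S.~Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.

\bibitem{BCD} H.~Bahouri, J.-Y. Chemin and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{CL} D.~Christodoulou and H.~Lindblad, \emph{On the motion of the free surface of a liquid}, Comm. Pure Appl. Math. \textbf{53} (2000), 1536--1602.

\bibitem{CDS} F.~Colombini, E.~De Giorgi and S.~Spagnolo, \emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{6} (1979), 511--559.

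\bibitem{DIT} M.~M. Disconzi, M.~Ifrim and D.~Tataru, \emph{The relativistic Euler equations with a physical vacuum boundary: Hadamard local well-posedness, rough solutions, and continuation criterion}, Arch. Ration. Mech. Anal. \textbf{245} (2022), 127--182.

\bibitem{GD} I.~M. Gel'fand and L.~A. Dikii, \emph{Fractional powers of operators and Hamiltonian systems}, Funct. Anal. Appl. \textbf{10} (1976), 259--273.

\bibitem{G} D.~Ginsberg, \emph{A priori estimates for a relativistic liquid with free surface boundary}, arXiv:1811.06915.

\bibitem{GL} D.~Ginsberg and H.~Lindblad, \emph{On the local well-posedness for the relativistic Euler equations for a liquid body}, arXiv:2109.01899.

\bibitem{IPTT} M.~Ifrim, B.~Pineau, D.~Tataru and M.~A. Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.

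\bibitem{LL} H.~Lindblad and C.~Luo, \emph{A priori estimates for the compressible Euler equations for a liquid with free surface boundary and the incompressible limit}, arXiv:1611.05278.

\bibitem{LZ} T.~Luo and R.~Zhang, \emph{Hadamard local well-posedness for compressible liquids with a free surface}, arXiv:2609.40163.

\bibitem{Ma} A.~Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.

\bibitem{Me} G.~M\'etivier, \emph{Para-differential calculus and applications to the Cauchy problem for nonlinear systems}, Edizioni della Normale, Pisa, 2008.

\bibitem{MSW} S.~Miao, S.~Shahshahani and S.~Wu, \emph{Well-posedness of the free boundary hard phase fluids in Minkowski background and its Newtonian limit}, arXiv:2003.02987.

\bibitem{O1} T.~A. Oliynyk, \emph{A priori estimates for relativistic liquid bodies}, Bull. Sci. Math. \textbf{141} (2017), 105--222; arXiv:1501.00045.

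\bibitem{O2} T.~A. Oliynyk, \emph{Dynamical relativistic liquid bodies}, arXiv:1907.08192.

\bibitem{Ta} M.~E. Taylor, \emph{Partial differential equations III: Nonlinear equations}, Springer, 1996.

\bibitem{Tr} Y.~Trakhinin, \emph{Local existence for the free boundary problem for nonrelativistic and relativistic compressible Euler equations with a vacuum boundary condition}, Comm. Pure Appl. Math. \textbf{62} (2009), 1551--1594.

\end{thebibliography}

\end{document}
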